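\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{A Short Proof of the Classification of Rank 2 Lattices over 2-Henselian
Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

It has been known since Lagrange and Gauss that a binary form is determined, up
to equivalence, by its determinant, its first coefficient, and its middle
coefficient taken modulo the first one. Over a valuation ring the last datum is
superfluous, provided that the first coefficient has the least possible
valuation. The aim of this note is to deduce from this fact the main
classification result of Zemel's paper \cite{Z}, namely Theorem 4.5 there.

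That theorem deals with a 2-Henselian valuation ring of residue characteristic
2, whose value group and residue field are otherwise arbitrary. It has two
assertions. The first one is that the \emph{fine classes of minimal norms}
depend only on a generalized Arf invariant, and not on its representative. The
second one concerns unimodular rank 2 lattices which have a primitive vector
whose norm is of maximal valuation and is divisible by 2, and whose generalized
Arf invariant has larger valuation than 2. It says that these lattices are
classified by the \emph{fine Arf invariant} and the \emph{class of minimal
norms}. We prove both assertions in full, without using any result from
\cite{Z}.

The original proof parametrizes the Gram matrices of a given lattice, and then
solves several quadratic equations in order to reach a prescribed one. Its first
assertion takes a separate computation for each of three types of generalized
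Arf invariants. We observe instead that the fine Arf invariant is the
discriminant written additively, and that the class of minimal norms records the
norms of least valuation. Both assertions then follow from one criterion for
isomorphism, which is proved by factoring a difference of two squares. The three
types are treated together, and Hensel's Lemma serves only to identify the
invariants.

We remark that this criterion is known over dyadic local fields. There it is the
rank 2 case of Beli's result that a basis of norm generators determines its
lattice (Corollary 2.6 of \cite{B1}; see also the introduction of \cite{B2}).
The classification over such fields by means of norm generators goes back to
O'Meara (Section 93 of \cite{O}). These references work with a discrete
valuation and a finite residue field, and we know of no proof of Zemel's theorem
in its full generality other than the original one. All the invariants below are
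taken from \cite{Z}. Our contribution is the reduction of both assertions to the
classical criterion.

Section \ref{Crit} contains the criterion. In Section \ref{Inv} we recall the
invariants and compare the fine Arf invariant with the discriminant, and in
Section \ref{Class} we prove the main theorem. Section \ref{Jordan}, on which
the main theorem does not depend, adds short proofs of the two other theorems of
\cite{Z}, about approximate isomorphisms and Jordan decompositions.

\section{Lattices with a Common Minimal Norm \label{Crit}}

Throughout, $R$ is a valuation ring in which $2\neq0$, with valuation $v$,
maximal ideal $\m$, and unit group $R^{*}$. We set $v(0)=\infty$. A
\emph{lattice} is a free $R$-module of finite rank with an $R$-valued symmetric
bilinear form $(\cdot,\cdot)$ whose Gram determinant is non-zero. This
determinant, taken modulo $(R^{*})^{2}$, is the \emph{discriminant}, and the
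lattice is \emph{unimodular} if it is a unit. The \emph{norm} of a vector $x$ is
$x^{2}=(x,x)$, and $x$ is \emph{primitive} if it belongs to a basis, i.e., if
one of its coordinates is a unit. We write $L(a)$ for the lattice $L$ with its
form multiplied by $a$.

Let $L$ have rank 2. We call a norm of $L$ \emph{minimal} if it divides all the
norms of $L$, and we denote the set of minimal norms by $D(L)$. This set is not
empty, since for a basis $x,y$ every norm is an $R$-linear combination of
$x^{2}$, $y^{2}$, and $(x+y)^{2}$. Minimal norms are non-zero because $2\neq0$.
A vector having such a norm is therefore not in $\m L$, hence is primitive.

\begin{prop}
If two rank 2 lattices $L$ and $L'$ have the same discriminant and a common
minimal norm, then they are isomorphic. In particular $D(L)=D(L')$.
\label{crit}
\end{prop}

\begin{proof}
Let $\gamma$ be the common minimal norm. There are bases $x,y$ of $L$ and
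$x',y'$ of $L'$ with Gram matrices
\[\begin{pmatrix}\gamma & b \\ b & \beta\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\gamma & b' \\ b' & \beta'\end{pmatrix},\]
and after multiplying $y'$ by a unit the two determinants are equal. As $\gamma$
divides $\beta$ and $\beta'$, we get
\[(b'-b)(b'+b)=\gamma(\beta'-\beta)\in\gamma^{2}R.\]
One of the two factors thus has valuation at least $v(\gamma)$, so that
$b'=\pm b+k\gamma$ with $k\in R$. The Gram matrix of the basis $x,\pm y+kx$ of
$L$ has the same first row and the same determinant as that of $x',y'$. Since
$\gamma\neq0$, these two matrices coincide.
\end{proof}

\section{The Invariants \label{Inv}}

From now on $R$ is \emph{2-Henselian}: a simple root modulo $\m$ of a monic
quadratic polynomial over $R$ always lifts to a root in $R$. It follows that
\begin{equation}
\text{if }b,r\in R\text{ and }br\in\m,\text{ then }s+bs^{2}=r\text{ for some }
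s\in R^{*}r. \label{hensel}
\end{equation}
Indeed, take $s=r/(1-z)$, where $z\in\m$ is a root of $z^{2}-z-br$.

In this section and the next one we also assume that $2\in\m$. Put
$R_{AS}=\{r^{2}-r\mid r\in R\}$. Then
\begin{equation}
1+4\m\subseteq(R^{*})^{2}\qquad\text{and}\qquad
R_{AS}+\m=R_{AS}=(1+\m)R_{AS}. \label{AS}
\end{equation}
The inclusion comes from \eqref{hensel} and $(1+2s)^{2}=1+4(s+s^{2})$. The
equalities hold because all the roots of $T^{2}-T-c$ modulo $\m$ are simple, so
that membership of $c$ in $R_{AS}$ depends only on $c+\m$.

For $\alpha,\beta\in R$ with $\alpha\beta\in\m$, let $M_{\alpha,\beta}$ be the
lattice with a basis $x,y$ such that $x^{2}=\alpha$, $(x,y)=1$, and
$y^{2}=\beta$. Its discriminant is $\alpha\beta-1$. We call $M_{\alpha,\beta}$
\emph{normalized} if $v(\alpha)\leq v(\beta)$ and no primitive vector has a norm
of valuation larger than $v(\beta)$. This is the standing convention in
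\cite{Z}.

Let $\tau\in\m$ be a divisor of 4, and consider
\[H_{\tau}=\{h^{2}-2h\mid h\in R,\ h^{2}\in\tau R\}+\tau\m.\]
The elements $h$ occurring here form an ideal contained in $\m$. They satisfy
$2h\in\tau R$, and even $2h\in\tau\m$ if $v(\tau)<2v(2)$. On this ideal the map
$h\mapsto h^{2}-2h$ is additive modulo $\tau\m$. Hence $H_{\tau}$ is a subgroup
of $\tau R$, and it depends only on $v(\tau)$. It equals $\tau\m$ if $v(\tau)$
is not divisible by 2 in the value group, $\{h^{2}\mid h^{2}\in\tau R\}+\tau\m$
if $v(\tau)$ is divisible by 2 and smaller than $2v(2)$, and $4R_{AS}$ if
$v(\tau)=2v(2)$. These are the groups used in Definition 3.13 of \cite{Z} for
the odd, even, and exact types respectively.

A \emph{non-vanishing generalized Arf invariant} is a coset
$\eta=\tau+H_{\tau}$ which does not contain 0. As $\tau\m\subseteq H_{\tau}$,
all the elements of such a coset have valuation $v(\tau)$. The next lemma
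attaches one to every normalized lattice with $\beta\neq0$.

\begin{lem}
If $M_{\alpha,\beta}$ is normalized and $\tau=\alpha\beta\neq0$, then $\tau$
divides 4 and $0\notin\tau+H_{\tau}$. \label{arf}
\end{lem}

\begin{proof}
If $h^{2}\in\tau R\subseteq\alpha^{2}R$ then $h=-\alpha t$ with $t\in R$, and
\[\tau+h^{2}-2h=\alpha\cdot(y+tx)^{2}\notin\tau\m\]
because $y+tx$ is primitive. It remains to exclude $\tau\in4\m$. In that case
\eqref{hensel} gives $s\in R^{*}\frac{\tau}{4}$ with $s+s^{2}=-\frac{\tau}{4}$.
Then $h=-2s$ satisfies $h^{2}\in\tau R$ and $\tau+h^{2}-2h=0$, a contradiction.
\end{proof}

The two finer invariants involve the sets
\[S=\{t^{2}-2t\mid t\in R,\ t^{2}\in2\m\}\qquad\text{and}\qquad
G_{\tau}=(R^{*})^{2}\Big(1+\frac{4}{\tau}R_{AS}\Big),\]
where $\tau$ lies in a non-vanishing generalized Arf invariant. We can now
recall Definitions 3.13, 4.3, and 4.4 of \cite{Z}.

\begin{defn}
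Let $M_{\alpha,\beta}$ be normalized, and put $\tau=\alpha\beta$.
\begin{enumerate}
\item Its \emph{generalized Arf invariant} is $\tau+H_{\tau}$ if $\tau\neq0$,
and $\{0\}$ if $\tau=0$.
\item For $\tau\in2\m$, its \emph{fine Arf invariant} is the set of elements of
valuation $v(\tau)$ in $\tau+S$.
\item For $\beta\in2R$, its \emph{class of minimal norms} is the \emph{coarse
class} $(R^{*})^{2}\alpha+2R$ if $v(\beta)>v(2)$, and the \emph{fine class}
$\alpha G_{\tau}$ if $v(\beta)=v(2)$.
\end{enumerate}
\end{defn}

Thus a coarse class is an orbit of $(R^{*})^{2}$ in $R/2R$, which we view as a
subset of $R$. The meaning of the fine Arf invariant is explained by

\begin{lem}
The set $S$ is an additive group. Two normalized lattices $M_{\alpha,\beta}$ and
$M_{\gamma,\delta}$ with $\alpha\beta,\gamma\delta\in2\m$ have the same fine Arf
invariant if and only if they have the same discriminant. In this case their
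generalized Arf invariants are equal as well. \label{disc}
\end{lem}

\begin{proof}
For $z,z'\in2\m$ the quotient $(1+z)(1+z')/(1+z+z')$ lies in $1+4\m$, hence is a
square. Therefore $z\mapsto1+z$ defines a homomorphism from $2\m$ to
$R^{*}/(R^{*})^{2}$. Its kernel consists of the elements $(1-t)^{2}-1=t^{2}-2t$
that lie in $2\m$. The conditions $t^{2}-2t\in2\m$ and $t^{2}\in2\m$ are
equivalent, since each of them implies $t\in\m$. So the kernel is $S$, and the
two discriminants agree precisely when $\alpha\beta+S=\gamma\delta+S$.

We claim that for $\tau=\alpha\beta$, every element of $\tau+S$ of valuation at
least $v(\tau)$ lies in the generalized Arf invariant. This is clear if
$\tau=0$. Otherwise $\tau$ divides 4, so that $t^{2}\notin\tau R$ implies
$v(t)<v(2)$ and $v(t^{2}-2t)=v(t^{2})<v(\tau)$. Hence
$S\cap\tau R\subseteq H_{\tau}$, as claimed. The fine Arf invariant is thus the
set of elements of maximal valuation in $\tau+S$, so that it and this coset
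determine each other. It also determines the generalized Arf invariant, in which
it is contained.
\end{proof}

\section{The Classification \label{Class}}

We first describe $G_{\tau}$ and the classes of minimal norms as sets of values
of binary forms.

\begin{lem}
Let $\tau$ lie in a non-vanishing generalized Arf invariant, and put
$a=\frac{4}{\tau}$. Then $G_{\tau}$ is the set of units among the values of
\[f_{\tau}(X,Y)=X^{2}-aXY+aY^{2},\qquad X,Y\in R.\] \label{values}
\end{lem}

\begin{proof}
As $f_{\tau}(X,Xr)=X^{2}\big(1+a(r^{2}-r)\big)$, the values with $X\in R^{*}$
are exactly the elements of $G_{\tau}$. They are units, because
$\tau+4(r^{2}-r)$ lies in $\tau+H_{\tau}$ and so has valuation $v(\tau)$. If
$f_{\tau}(X,Y)$ is a unit and $X\in\m$, then $aY$ is a unit. The equality
$f_{\tau}(X,Y)=f_{\tau}(aY-X,Y)$ then brings us back to the previous case.
\end{proof}

\begin{lem}
If $M_{\alpha,\beta}$ is normalized and $\beta\in2R$, then
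$D(M_{\alpha,\beta})$ consists of the elements of least valuation in the class
of minimal norms. \label{minnorm}
\end{lem}

\begin{proof}
If $v(\beta)=v(2)$ then $x,-\frac{2}{\beta}y$ is a basis, in which the norm is
given by $\alpha f_{\tau}$ with $\tau=\alpha\beta$. Hence
$D(M_{\alpha,\beta})=\alpha G_{\tau}$ by Lemma \ref{values}.

Let now $v(\beta)>v(2)$. The norm of $c(x+sy)$ is
$c^{2}\big(\alpha+2(s+\frac{\beta}{2}s^{2})\big)$, and $s+\frac{\beta}{2}s^{2}$
takes every value in $R$ by \eqref{hensel}. So the coarse class is the set of
norms of the vectors whose $x$-coordinate is a unit. It contains $\alpha$ and
$\alpha+2$, one of which generates the ideal $\alpha R+2R$. All the other
vectors have their norms in $\alpha\m+2\m$, and these norms are not minimal.
\end{proof}

We are ready for the main result, Theorem 4.5 of \cite{Z}.

\begin{thm}
Let $R$ be a 2-Henselian valuation ring with $0\neq2\in\m$.

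$(i)$ Let $\eta$ be a non-vanishing generalized Arf invariant. Then $G_{\tau}$
is one and the same subgroup of $R^{*}$ for all $\tau\in\eta$. Hence the fine
classes of minimal norms arising from $\eta$, which are orbits of this group,
are well-defined.

$(ii)$ Let $M_{\alpha,\beta}$ and $M_{\gamma,\delta}$ be normalized, with
$\beta,\delta\in2R$ and with $v(\alpha\beta)$ and $v(\gamma\delta)$ larger than
$v(2)$. Then $M_{\alpha,\beta}\cong M_{\gamma,\delta}$ if and only if the two
lattices have the same fine Arf invariant and the same class of minimal norms.
\label{main}
\end{thm}

\begin{proof}
$(i)$ For $\tau\in\eta$ and $a=\frac{4}{\tau}$, let $P_{\tau}$ be the lattice
with Gram matrix
$\left(\begin{smallmatrix}2 & -a \\ -a & 2a\end{smallmatrix}\right)$. Its
discriminant is $16(\tau-1)/\tau^{2}$. Its norm is given by $2f_{\tau}$, so that
$D(P_{\tau})=2G_{\tau}$ by Lemma \ref{values}. For $g\in G_{\tau}$ the lattices
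$P_{\tau}$ and $P_{\tau}(g)$ have the same discriminant and share the minimal
norm $2g$. Proposition \ref{crit} gives $gG_{\tau}=G_{\tau}$, and as
$1\in G_{\tau}\subseteq R^{*}$, this set is a group.

Any $\tau'\in\eta$ is congruent modulo $\tau\m$ to $\tau+e$, where
$e=h^{2}-2h\in\tau R$ and $h\in\m$. Define $\tau''$ by
\[1-\tau''=(1-h)^{2}(1-\tau).\]
Then $\tau''=\tau-e+e\tau\equiv\tau'\pmod{\tau\m}$. Hence $\tau''\in\eta$ and
$\tau''/\tau'\in1+\m$, so that $G_{\tau''}=G_{\tau'}$ by \eqref{AS}. On the
other hand, $P_{\tau}$ and $P_{\tau''}$ have the same discriminant and share the
minimal norm 2. Thus $G_{\tau}=G_{\tau''}$, again by Proposition \ref{crit}.

$(ii)$ If both invariants agree, then the lattices have the same discriminant by
Lemma \ref{disc} and the same minimal norms by Lemma \ref{minnorm}. They are
isomorphic by Proposition \ref{crit}.

Conversely, let the lattices be isomorphic. By Lemma \ref{disc} their fine and
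generalized Arf invariants agree, and $v(\beta)=v(\delta)$ by maximality. The
two classes of minimal norms are therefore both coarse, or both orbits of the
same group from part $(i)$, so that they are equal or disjoint. By Lemma
\ref{minnorm} both contain the non-empty set
$D(M_{\alpha,\beta})=D(M_{\gamma,\delta})$. Hence they are equal.
\end{proof}

The condition $v(\alpha\beta)>v(2)$ was needed only for expressing the
discriminant additively. When $v(\alpha\beta)=v(2)$ and $\beta\in2R$, Lemma
\ref{minnorm} identifies the class of minimal norms with $D(M_{\alpha,\beta})$,
so that this class and the discriminant still form a complete set of invariants.
Proposition 4.8 of \cite{Z} treats this boundary case, in terms of fine Arf
invariants, under additional hypotheses on $R$. With the discriminant no such
hypothesis is required.

\section{Approximate Isomorphisms and Jordan Decompositions \label{Jordan}}

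Here $R$ is any 2-Henselian valuation ring with $2\neq0$. Note that
\eqref{hensel} was proved in this generality. Approximate isomorphisms are
usually lifted by successive approximation (see, e.g., Section 15 of \cite{K}),
and in \cite{Z} they are corrected on one block of rank 1 or 2 at a time. It is
shorter to split the error into forms of rank 1, each of which is absorbed by a
map having the shape of a reflection.

\begin{thm}
Let $M$ be a lattice, and let $0\neq\sigma\in R$ be such that for every linear
form $\ell:M\to R$ there is $u\in M$ with $(u,\cdot)=\sigma\ell$. Then every
lattice $N$ which is isomorphic to $M$ modulo $4\sigma\m$ is isomorphic to $M$.
\label{approx}
\end{thm}

\begin{proof}
A linear lift of the given isomorphism is bijective, since it is so modulo $\m$.
We may thus view $N$ as the module $M$, with its form altered by a symmetric
form having values in $4\sigma\m$. The latter is a finite sum of terms
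$4\sigma r\ell(x)\ell(y)$ with $r\in\m$, in which $\ell$ is a coordinate or a
sum of two coordinates. The hypothesis on $\sigma$ is preserved by isomorphisms,
so that by induction it suffices to treat one such term.

Take $u$ with $(u,\cdot)=\sigma\ell$, and use \eqref{hensel} to find $s\in\m$
with $s+\ell(u)s^{2}=r$. The map $\varphi(x)=x+2s\ell(x)u$ is the identity
modulo $\m$, hence is bijective, and
\[\big(\varphi(x),\varphi(y)\big)=(x,y)+4\sigma\big(s+\ell(u)s^{2}\big)
\ell(x)\ell(y)=(x,y)+4\sigma r\ell(x)\ell(y).\]
So $\varphi$ is an isomorphism from $N$ to $M$.
\end{proof}

A \emph{Jordan decomposition} of $M$ is an orthogonal decomposition
$M=\bigoplus_{k}L_{k}(\sigma_{k})$ in which the $L_{k}$ are unimodular and the
$v(\sigma_{k})$ are distinct. The element $\sigma_{k}$ of largest valuation
satisfies the hypothesis of Theorem \ref{approx}, which therefore contains
Theorem 1.5 of \cite{Z}. Theorem 2.4 of \cite{Z} now follows by a standard
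argument (compare Sections 91--93 of \cite{O} and Section 5 of \cite{Z}). By
allowing zero components, we may use the same elements $\sigma_{k}$ in two given
decompositions.

\begin{thm}
Assume that $2\in R^{*}$. If $\bigoplus_{k}L_{k}(\sigma_{k})$ and
$\bigoplus_{k}L_{k}'(\sigma_{k})$ are Jordan decompositions of isomorphic
lattices, then $L_{j}\cong L_{j}'$ for every $j$.
\end{thm}

\begin{proof}
Let $M$ be the first lattice, and consider
$M^{(j)}=\{x\in M\mid(x,M)\subseteq\sigma_{j}R\}$ with the form
$(\cdot,\cdot)/\sigma_{j}$. It equals $\bigoplus_{k}c_{k}L_{k}$, where
$c_{k}=\sigma_{j}/\sigma_{k}$ if $v(\sigma_{k})<v(\sigma_{j})$ and $c_{k}=1$
otherwise. The $k$th summand is isomorphic to
$L_{k}(c_{k}^{2}\sigma_{k}/\sigma_{j})$, and this scalar is 1 for $k=j$ and lies
in $\m$ for $k\neq j$. Hence $L_{j}/\m L_{j}$ is the quotient of
$M^{(j)}/\m M^{(j)}$ by its radical, which depends only on the isomorphism class
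of $M$. So $L_{j}$ and $L_{j}'$ are isomorphic modulo $\m=4\m$, and Theorem
\ref{approx} applies with $\sigma=1$.
\end{proof}

\end{document}
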